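\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\p}{\partial}

\title{\bf The $D^4\cR^4$ term in type IIB string theory on $T^2$ without assuming U--duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the exact coefficient of the $D^4\cR^4$ interaction in type IIB string theory on $T^2$, including all instanton terms, without assuming S--duality or U--duality. We use the supersymmetry Ward identities, the perturbative symmetries, the tree level and one loop coefficients, and the ten dimensional two loop coefficient. In place of duality we require only that the coefficient be bounded above wherever no type II string is weakly coupled. These conditions have exactly one solution, which is the modular form proposed by Basu. The lattice of string charges and the group $SL(3,\Z)$ are obtained in the course of the derivation. We show by example that the boundedness condition cannot be dropped, or replaced by finiteness of the volume of moduli space. In ten dimensions a similar argument derives $SL(2,\Z)$ from the two loop amplitude.
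\end{abstract}

\section{Introduction}

The few exact results on graviton scattering in string theory rest on supersymmetry and duality. Supersymmetry gives differential equations for the coefficients of the protected interactions $\cR^4$, $D^4\cR^4$ and $D^6\cR^4$~\cite{GS,Sinha,WY,BV}. The conjectured U--duality symmetry~\cite{HT} is then used to select one of their infinitely many solutions~\cite{GG,KP,GKV,Basu,GRV}. It is natural to ask whether the second step is needed, or whether the exact coefficients and their duality symmetry already follow from something weaker.

We answer this question for the interaction $(s^2+t^2+u^2)\cR^4$ in type IIB string theory on $T^2$. The moduli are the complex structure $U$ of the torus and a positive symmetric $3\times3$ matrix $M$ of determinant one. Basu~\cite{Basu} proposed that the coefficient of this interaction in the Einstein frame is\footnote{This equals $E_{5/2}(M)-8E_{-1/2}(M)E_2(U)$, which is the form constructed in~\cite{Basu} and used in~\cite{GRV}. The functional equation gives $E_{-1/2}(M)=-E_2(M^{-1})/2\pi^3$. The factor $-1/2\pi^3$ is missing where the result is rewritten in terms of $M^{-1}$ in~\cite{Basu}.}
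\begin{equation}\label{main}
f(M,U)=E_{5/2}(M)+\frac{4}{\pi^3}\,E_2(M^{-1})\,E_2(U),
\end{equation}
where, with $M[m]=m^TMm$,
\begin{equation}
E_s(M)=\sum_{m\in\Z^3\setminus0}M[m]^{-s},\qquad
E_s(U)=\sum_{m\in\Z^2\setminus0}\frac{U_2^s}{|m_1+m_2U|^{2s}} .
\end{equation}
He tested it at tree level, at one loop, and against eleven dimensional supergravity.

Much has been learned since. The limits of (\ref{main}) were analyzed, and the formula was extended to lower dimensions, in~\cite{GRV,GMRV,GMV}. The same has been done for $D^6\cR^4$~\cite{Pioline,BKP}. Bossard and Verschinin~\cite{BV} showed that the two terms in (\ref{main}) multiply separate supersymmetry invariants. They derived the tensorial Ward identities for each, and noted that U--duality singles out the Eisenstein series among the solutions (see also~\cite{WY}). In these works, and in the recent studies of the ten dimensional couplings in~\cite{Mohseni}, duality is an input. In a different direction, swampland principles such as the compactifiability of moduli space have been used to argue for dualities and to constrain them~\cite{BH,Delgado,RV}. We know of no derivation of (\ref{main}) in which U--duality is not assumed.

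Here we give such a derivation. We keep only the symmetries visible in perturbation theory, namely T--duality and the integer shifts of the R--R axions, and take them to be exact. In place of U--duality we assume that
\begin{quote}
\emph{at some fixed value of $U$, the coefficient $f$ is bounded above on the region where no type II string is weakly coupled.}
\end{quote}
This condition is in the spirit of the emergent string conjecture~\cite{LLW}. We do not assume that there is more than one weakly coupled limit, that different limits are related by a symmetry, or that the charges of the corresponding strings lie in a lattice. We prove all three statements, show that the perturbative symmetries of the various limits generate $SL(3,\Z)$, and obtain (\ref{main}). U--duality implies our condition trivially, so the result contains the usual uniqueness statement. Moreover we never assume moderate growth, which is normally part of the definition of an automorphic form.

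The two loop term drives the argument. It grows at strong coupling, and so forces the existence of a second weakly coupled limit. Two such limits already produce a lattice of charges, and the Ward identities then turn $f$ into a weighted sum over this lattice. The weight of each string is at most one, and the known value of the two loop coefficient is reached only if every weight equals one.

We state the assumptions precisely in section 2. In section 3 we derive (\ref{main}), and give examples which show that a condition at strong coupling is needed. Section 4 treats the ten dimensional theory. The appendices contain the solution of the Ward identities for each Fourier mode, and the two results on discrete groups that we quote.

\section{Some systematics of the Ward identities and of weakly coupled limits}

We use the conventions of~\cite{KP,Basu}. Thus $\tau=C_0+ie^{-\phi}$, $T=B_N+iV_2$, $B=B_R+\tau B_N$ and $\nu=(\tau_2T_2^2)^{-1}$. We also set $y=\tau_2^2T_2$, so that the eight dimensional string coupling is $y^{-1/2}$, and denote the R--R axions by $C=(C_2,C_3)=(\tau_1,B_R+\tau_1B_N)$. Then
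\begin{align}
M[m]&=\nu^{1/3}\Big(\frac{|m_1+m_2\tau+m_3B|^2}{\tau_2}+\frac{m_3^2}{\nu}\Big)\nonumber\\
&=y^{-2/3}(m_1+m_2C_2+m_3C_3)^2+y^{1/3}\,\frac{|m_2+m_3T|^2}{T_2}.\label{M}
\end{align}
The coefficient $f(M,U)$ is a smooth real function on the space of all such $M$ and $U$, with no identifications. For $h\in SL(3,\R)$ we write $f^h(M,U)=f(h^{-T}Mh^{-1},U)$, and we define
\begin{equation}
\Gamma=\{\gamma\in SL(3,\R):f^\gamma=f\},\qquad
P=\{\gamma\in SL(3,\Z):\gamma e_1=e_1\}.
\end{equation}
The group $P=SL(2,\Z)_T\ltimes\Z^2$ consists of T--duality and the shifts of $C$. It leaves $y$ fixed. The group $\Gamma$ is to be determined.

To write the Ward identities, put $M=V^TV$ and let $\cD_{ab}$ be the derivative along $V\to e^{tX_{ab}}V$, where $X_{ab}=\frac14(e_ae_b^T+e_be_a^T)-\frac16\delta_{ab}\mathbf 1$. We call the system
\begin{equation}\label{W}
\cD_{ac}\cD_{cb}F=-\frac{4s-3}{12}\,\cD_{ab}F+\frac{s(2s-3)}{9}\,\delta_{ab}F
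\end{equation}
$W_s$. It is $SL(3,\R)$ invariant, and is solved by $M[q]^{-s}$ for every real $q\neq0$. The map $M\to M^{-1}$ reverses the sign of $\cD$, and so exchanges $W_s$ and $W_{3/2-s}$. Our first assumption follows from equations (2.6) and (2.7) of~\cite{BV}, written with $SO(3)$ vector indices.

\medskip\noindent
{\bf (A) Supersymmetry.} \emph{We have $f=f_1(M)+f_2(M,U)$, where $f_1$ solves $W_{5/2}$, $f_2$ solves $W_{-1/2}$, and $\Delta_Uf_2=2f_2$.}
\medskip

Here $\Delta_U=4U_2^2\p_U\p_{\bar U}$. Since $f_2=\frac12\Delta_Uf$, both $f_1$ and $f_2$ are invariant under $\Gamma$.

Let $F$ solve $W_s$ with real $s\neq0,\frac12$, and let it be invariant under a subgroup of finite index in $P$. In appendix A we show, with no growth assumption, that
\begin{equation}\label{Fourier}
F=\alpha\,y^{2s/3}+y^{1/2-s/3}\varphi(T)
+y^{2s/3}\sum_{p\neq0}c_p\,z_p^{1/2-s}K_{s-1/2}(z_p)\,e^{2\pi i\,p\cdot C}.
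\end{equation}
Here $\alpha$ and $c_p$ are constants, $p=(p_2,p_3)$ runs over $n^{-1}\Z^2$ for some integer $n$, and
\begin{equation}\label{phi}
z_p=2\pi\tau_2|p_2+p_3T|,\qquad
\Delta_T\varphi=(s-\tfrac12)(s-\tfrac32)\varphi .
\end{equation}
Applying this to $f_1$ and $f_2$, we see that if $f$ is invariant under $P$, its average over $C$ is
\begin{equation}\label{pert}
\langle f\rangle=F_0\,y^{5/3}+F_1(T,U)\,y^{2/3}+F_2(T,U)\,y^{-1/3}
\end{equation}
for all $y>0$. These are the tree level, one loop and two loop terms. The constant $F_0$ comes from $f_1$, and $F_1$ comes from $f_2$. The coefficient $F_2$ is a function of $T$ coming from $f_1$, plus a function of $U$ coming from $f_2$.

We can now say what a weakly coupled type II limit is. We call $h\in SL(3,\R)$ a \emph{frame} if $f^h$ is invariant under $P$ and has the type II tree level coefficient $F_0=2\zeta(5)$. The \emph{charge} of the frame is the real vector $q=he_1$. Its perturbative symmetry group is $hPh^{-1}\subset\Gamma$, and its string coupling is
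\begin{equation}
\lambda_q(M)=M[q]^{3/4}.
\end{equation}
If two frames have parallel charges, their axions differ by an affine transformation, so they define the same average. The tree level term of this average is $2\zeta(5)M[q]^{-5/2}$ for either charge, and hence the two charges agree up to sign.

The remaining assumptions are the following.

\medskip\noindent
{\bf (B) Perturbation theory.} \emph{The identity is a frame, and in this frame}
\begin{equation}\label{data}
F_1=\frac{4}{\pi^3}E_2(T)E_2(U),\qquad
\lim_{T_2\to\infty}\frac{F_2}{T_2^2}=\frac{4\pi^4}{135}=\frac83\,\zeta(4).
\end{equation}

\noindent
{\bf (C) Strong coupling.} \emph{There are a set $\cF$ of frames containing the identity, a point $U_0$ and a number $\lambda_0$, such that $f(M,U_0)$ is bounded above on the set of $M$ with $\lambda_q(M)\geq\lambda_0$ for every frame in $\cF$.}
\medskip

The one loop coefficient in (\ref{data}) was computed from the worldsheet in~\cite{Basu}. The second equation is the ten dimensional two loop result of~\cite{DGP}. Neither computation uses duality. No loop coefficient is prescribed in any other frame.

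If $f$ obeys (B) and is invariant under $SL(3,\Z)$, then (C) holds with $\cF=SL(3,\Z)$. Indeed, by Minkowski's theorem the minimum of $M[m]$ over primitive integer vectors is bounded, so the set in (C) is empty for large $\lambda_0$.

\section{The modular form for the $D^4\cR^4$ interaction}

We shall prove the following statement.

\begin{quote}
\emph{The function (\ref{main}) is the only function satisfying (A), (B) and (C). Up to sign, the charges of the frames in $\cF$ are precisely the primitive vectors of $\Z^3$, and the perturbative symmetry groups of these frames generate $\Gamma=SL(3,\Z)$.}
\end{quote}

For a vector $v$ and a covector $\ell$, we write $v\otimes\ell$ for the map $u\mapsto\ell(u)v$. For a lattice $L$, we write $L^*$ for the dual lattice and $SL(L)$ for the subgroup of $SL(3,\R)$ preserving $L$. The subgroup of $\Gamma$ fixing $q$ is $\Gamma_q$.

\subsection{The lattice of charges from two weakly coupled limits}

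We first show that $\cF$ contains two frames whose charges are not parallel. Otherwise all its charges are $\pm e_1$, and (C) says that $f(M,U_0)$ is bounded above for small $y$. By (\ref{data}) we can fix $T$ with $F_2(T,U_0)>0$. Then the average (\ref{pert}) tends to $+\infty$ as $y\to0$, which is a contradiction.

The rest of this subsection uses only the existence of these two frames. That a discrete group containing both of their symmetry groups is arithmetic is an instance of the theorems of Oh and of Benoist and Miquel~\cite{Oh,BM}. We also need the normalization of the charges, so we argue directly.

\medskip
{\bf (i)} \emph{The group $\Gamma$ is discrete.}

It is a closed subgroup of $SL(3,\R)$. Let $\mathfrak g$ be its Lie algebra. If $1+X\in\Gamma$ with $X^2=0$, then $(1+jX)Y(1-jX)\in\mathfrak g$ for all $Y\in\mathfrak g$ and all integers $j$, and so $[X,\mathfrak g]\subset\mathfrak g$. The matrices $X$ supplied by one frame generate the five dimensional Lie algebra of traceless matrices annihilating its charge. For two charges which are not parallel, these algebras have a two dimensional intersection, so they span $\mathfrak{sl}(3,\R)$. Hence $\mathfrak g$ is an ideal. It is not the whole algebra, since $f$ depends on $y$. Thus $\mathfrak g=0$.

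\medskip
{\bf (ii)} \emph{For each frame there are an integer $k\geq1$ and a lattice $L$ of covolume one, such that $v=k^{-2/3}q$ is a primitive vector of $L$ and}
\begin{equation}\label{stab}
\Gamma_q=\{\gamma\in SL(L):\gamma v=v\}.
\end{equation}

By conjugation we may take $h=1$. The shifts of $C$ which lie in $\Gamma$ form a lattice $\Lambda\supset\Z^2$, invariant under $SL(2,\Z)_T$. Each nonzero element of $\Lambda$ is a rational multiple $r$ of a primitive integer vector, and its orbit spans $r\Z^2$. Hence $\Lambda=k^{-1}\Z^2$ for a positive integer $k$. Let
\begin{equation}\label{L}
L=\Z\,k^{-2/3}e_1+\Z\,k^{1/3}e_2+\Z\,k^{1/3}e_3 .
\end{equation}
In this basis the moduli are
\begin{equation}\label{rescale}
y'=k^2y,\qquad C'=kC,\qquad T'=T .
\end{equation}
So in this basis $\Gamma_q$ contains $P$, and its shifts are exactly $\Z^2$. Any $\gamma\in\Gamma_q$ normalizes the group of shifts, so its lower $2\times2$ block lies in $SL(2,\Z)$. Multiplying by an element of $P$ we can turn $\gamma$ into a shift, which must be integral. This proves (\ref{stab}). Note that $\Gamma_q=hPh^{-1}$ if $k=1$.

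\medskip
{\bf (iii)} \emph{If $(v,L)$ and $(v',L')$ belong to frames whose charges are not parallel, then $v'$ is a primitive vector of $L$.}

Let $\Pi$ be the plane spanned by $v$ and $v'$. Choose $\ell'\in L'^*$ with $\ell'(v')=0$ and $\ell'(v)\neq0$. Let $\ell\in L^*$ be any covector with $\ell(v)=0$ and $\ell(v')\neq0$. By (\ref{stab}), both $1+v\otimes\ell$ and $1+v'\otimes\ell'$ lie in $\Gamma$. They act trivially on the line $\ker\ell\cap\ker\ell'$, which is complementary to $\Pi$, and they act on $\Pi$ as
\begin{equation}
\begin{pmatrix}1&\ell(v')\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\\ell'(v)&1\end{pmatrix}.
\end{equation}
These matrices therefore generate a discrete group, and Shimizu's lemma (\ref{Shimizu}) gives $|\ell(v')|\geq1/|\ell'(v)|$. So $\ell\mapsto\ell(v')$ maps the rank two group $\{\ell\in L^*:\ell(v)=0\}$ onto a discrete subgroup of $\R$, and it must have a nontrivial kernel. Thus some primitive $\mu\in L^*$ vanishes on $\Pi$. In the same way some primitive $\mu'\in L'^*$ vanishes on $\Pi$, and we may write $\mu'=\kappa\mu$ with $\kappa>0$.

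Now consider the elements of $\Gamma$ which fix $\Pi$ pointwise. They fix both charges, so (\ref{stab}) describes them in two ways:
\begin{equation}
\{1+u\otimes\mu:u\in L\cap\Pi\}=\{1+u'\otimes\mu':u'\in L'\cap\Pi\}.
\end{equation}
Hence $L\cap\Pi=\kappa\,(L'\cap\Pi)$. Since $L$ and $L'$ have covolume one, the unit cells of $L\cap\Pi$ and $L'\cap\Pi$ have Euclidean areas $|\mu|$ and $|\mu'|$. Therefore $|\mu|=\kappa^2|\mu'|=\kappa^3|\mu|$, and $\kappa=1$. So $L\cap\Pi=L'\cap\Pi$, which proves the claim.

\medskip
{\bf (iv)} \emph{For each frame, $\Gamma\cap SL(L)$ has finite index in $SL(L)$.}

The group $\Gamma$ permutes the frames, and $\Gamma_q$ does not preserve $\Pi$. So we can complete the given frame to three frames $(v_i,L_i)$ with $v_1,v_2,v_3$ linearly independent. For each ordering $(i,j,l)$ of $(1,2,3)$, part (iii) gives a nonzero $\mu\in L_i^*$ vanishing on $v_i$ and $v_l$, and shows that $\mu(v_j)$ is a nonzero integer. In the basis $v_1,v_2,v_3$, the element $1+v_i\otimes\mu$ of $\Gamma$ is the elementary matrix with $(i,j)$ entry $\mu(v_j)$. Taking powers, we may make these six integers equal. By the theorem of Tits quoted in appendix B, $\Gamma$ contains a subgroup of finite index in $SL(\Z v_1+\Z v_2+\Z v_3)$. This lattice has finite index in $L$, and the claim follows.

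\subsection{Solving the Ward identities for a subgroup of finite index}

We next find all solutions with the symmetry obtained in (iv).

\begin{quote}
\emph{Let $s>3/2$, and let $F$ be a real solution of $W_s$ which is invariant under a subgroup $\Gamma'$ of finite index in $SL(3,\Z)$. Then}
\begin{equation}\label{class}
F=\frac12\sum_{v\ {\rm primitive}}\alpha(v)\,M[v]^{-s},
\end{equation}
\emph{where $\alpha(v)$ is the constant $\alpha$ in the expansion (\ref{Fourier}) of $F^h$, for any $h\in SL(3,\Z)$ with $he_1=v$.}
\end{quote}

In particular $F$ automatically has moderate growth. This is a Koecher principle of the kind conjectured by Miatello and Wallach~\cite{MW}. Other results in this direction for $SL(3,\Z)$ are in~\cite{MT}.

To prove (\ref{class}) we may take $\Gamma'$ to be normal, so that each $F^h$ is invariant under $\Gamma'$. The number $\alpha(v)$ does not depend on the choice of $h$, is even in $v$, and is invariant under every integral symmetry of $F$. It therefore takes finitely many values. The series in (\ref{class}) converges locally uniformly with all its derivatives, and is a $\Gamma'$ invariant solution of $W_s$. By (\ref{M}) and dominated convergence,
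\begin{equation}\label{rest}
y^{-2s/3}\sum_{(m_2,m_3)\neq0}M[m]^{-s}\longrightarrow0
\end{equation}
as $y\to\infty$ at fixed $T$, uniformly in $C$. So the series has the same constants $\alpha(v)$ as $F$. After subtracting it, we have to show that $F=0$ if all $\alpha(v)$ vanish.

Average the expansion (\ref{Fourier}) of $F^h$ over $B_R$ and $B_N$. Only the modes with $p_3=0$ survive. By (\ref{phi}), $\varphi(T)$ is replaced by $\beta T_2^{s-1/2}+\beta'T_2^{3/2-s}$ for some constants $\beta,\beta'$. In terms of $\nu$ and $\tau$ the average is
\begin{equation}\label{decomp}
\nu^{-s/3}\psi_h(\tau)+\beta'\,\nu^{2s/3-1},
\end{equation}
where
\begin{equation}\label{psi}
\psi_h=\beta\,\tau_2^{1-s}+\sqrt{\tau_2}\sum_{p_2\neq0}c_{(p_2,0)}\,|2\pi p_2|^{1/2-s}K_{s-1/2}(2\pi|p_2|\tau_2)\,e^{2\pi ip_2\tau_1}.
\end{equation}
There is no term $\tau_2^s$ because $\alpha=0$. The function $\psi_h$ is smooth, and satisfies $\Delta_\tau\psi_h=s(s-1)\psi_h$ because each of its Fourier modes does. It tends to zero uniformly as $\tau_2\to\infty$, since its Fourier coefficients at $\tau_2=1$ are bounded and $e^zK_{s-1/2}(z)$ is decreasing.

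Consider the group $SL(2,\Z)_\tau$ acting on $e_1$ and $e_2$. It fixes $\nu$ and acts linearly on $(B_R,B_N)$, so it commutes with the averaging. The two powers of $\nu$ in (\ref{decomp}) are different. Hence for $\sigma\in SL(2,\Z)_\tau$, the function $\psi_{h\sigma}$ is the corresponding modular transform of $\psi_h$. It follows that $\psi_h$ is invariant under a subgroup of finite index in $SL(2,\Z)_\tau$, and tends to zero at every cusp of that subgroup. If $\psi_h$ were not zero, it would have a positive maximum or a negative minimum. Both are excluded by $s(s-1)>0$. So $\psi_h=0$ for every $h$.

Any $p\neq0$ can be brought to the form $(p_2,0)$ by multiplying $h$ on the right by an element of $SL(2,\Z)_T$. Thus all $c_p$ vanish, and every $F^h$ is independent of $C$. Taking $h$ to be the cyclic permutations, we find that $F$ is invariant under all real elementary matrices. These generate $SL(3,\R)$, so $F$ is constant, and (\ref{W}) gives $F=0$. This proves (\ref{class}).

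\subsection{Fixing the weights using the two loop amplitude}

Let $k_0$ and $L_0$ be the integer and the lattice attached to the identity frame. We work in the basis (\ref{L}), in which $L_0=\Z^3$ and $P\subset\Gamma$. By (iv) and (\ref{class}),
\begin{equation}\label{weights}
f_1=\zeta(5)\sum_{v\ {\rm primitive}}w(v)\,M[v]^{-5/2},
\end{equation}
where the weights $w$ are bounded, even, and invariant under $P$. The choice $w=1$ gives $E_{5/2}(M)$. As a function of $M^{-1}$, $f_2$ solves $W_2$, so (\ref{class}) applies to it as well. In particular
\begin{equation}\label{f2bound}
|f_2(M,U_0)|\leq{\rm const}\cdot E_2(M^{-1}).
\end{equation}

\medskip
{\bf (i)} \emph{Every weight satisfies $w(v)\leq1$.}

By section 3.1, the charge of any frame is $k^{2/3}$ times a primitive vector of $\Z^3$, with $k$ a positive integer. If $\pm k^{2/3}v$ is the charge of a frame in $\cF$, comparing tree level terms gives
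\begin{equation}\label{wframe}
w(v)=k^{-10/3}\leq1.
\end{equation}

Suppose instead that no frame in $\cF$ has its charge along $v$. Choose a basis of $\Z^3$ whose first vector is $v$, and in the corresponding variables send $y\to\infty$ at fixed $T$ and $C$. By (\ref{M}), all lattice vectors $u$ not parallel to $v$ have $M[u]\geq{\rm const}\cdot y^{1/3}$. So the couplings of all frames in $\cF$ tend uniformly to infinity, and $f(M,U_0)$ stays bounded above by (C). The largest eigenvalue of $M$ is $O(y^{1/3})$, so $f_2=O(y^{2/3})$ by (\ref{f2bound}). Together with (\ref{rest}) this gives $f=2\zeta(5)w(v)y^{5/3}+o(y^{5/3})$. Hence in this case
\begin{equation}\label{wnon}
w(v)\leq0 .
\end{equation}

\medskip
{\bf (ii)} \emph{Every weight equals one.}

We compute the two loop term of (\ref{weights}). A primitive vector other than $\pm e_1$ has the form $v=(m_1,cu_2,cu_3)$, where $c\geq1$, the pair $(u_2,u_3)$ is primitive, and $\gcd(m_1,c)=1$. Invariance under $P$ shows that $w(v)=w(m_1,c,0)$, and that this depends only on $c$ and on $m_1$ modulo $c$. For a fixed residue $d$, the average over the axions unfolds to
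\begin{align}
\Big\langle\sum_{m_1\equiv d\ {\rm mod}\ c}M[v]^{-5/2}\Big\rangle
&=\frac1c\int_{-\infty}^\infty dx\,\Big(y'^{-2/3}x^2+y'^{1/3}c^2\,\frac{|u_2+u_3T|^2}{T_2}\Big)^{-5/2}\nonumber\\
&=\frac{4}{3c^5}\,y'^{-1/3}\,\frac{T_2^2}{|u_2+u_3T|^4},
\end{align}
where $y'=k_0^2y$ by (\ref{rescale}). The sum of the last factor over primitive $(u_2,u_3)$ is $E_2(T)/\zeta(4)$. So the contribution of $f_1$ to $F_2$ is
\begin{equation}\label{twoloop}
\frac43\,\frac{\zeta(5)}{\zeta(4)}\,k_0^{-2/3}\,\Sigma\;E_2(T),\qquad
\Sigma=\sum_{c\geq1}\frac1{c^5}\sum_{\substack{d\ {\rm mod}\ c\\ \gcd(d,c)=1}}w(d,c,0).
\end{equation}
The contribution of $f_2$ to $F_2$ does not depend on $T$, while $E_2(T)\sim2\zeta(4)T_2^2$ at large $T_2$. The two loop condition in (\ref{data}) therefore becomes the sum rule
\begin{equation}\label{sumrule}
\Sigma=k_0^{2/3}\,\frac{\zeta(4)}{\zeta(5)} .
\end{equation}
For $w=1$, $\Sigma$ is the Dirichlet series of Euler's totient function and equals $\zeta(4)/\zeta(5)$. Since $w\leq1$ and $k_0\geq1$, the sum rule forces $k_0=1$ and $w(d,c,0)=1$ for all $c$ and $d$. Also $w(\pm e_1)=1$ by (\ref{wframe}). Thus the basis (\ref{L}) is the original one, and
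\begin{equation}
f_1=E_{5/2}(M).
\end{equation}

\medskip
{\bf (iii)} \emph{The symmetry group is $SL(3,\Z)$.}

Since $w=1$, equations (\ref{wframe}) and (\ref{wnon}) show that every primitive $v\in\Z^3$ is, up to sign, the charge of a frame in $\cF$ with $k=1$. The tree level comparison also shows that no frame has any other charge. By part (iii) of section 3.1, the lattice of the frame with charge $\pm v$ contains every primitive vector of $\Z^3$. Having covolume one, it equals $\Z^3$. By (\ref{stab}), the perturbative symmetry group of this frame is the full stabilizer of $v$ in $SL(3,\Z)$. These stabilizers contain all the elementary matrices, so they generate $SL(3,\Z)$. Conversely $\Gamma$ permutes the charges, and so preserves $\Z^3$. Hence $\Gamma=SL(3,\Z)$.

\medskip
{\bf (iv)} \emph{The second term.}

We now know that $f_2$ is invariant under $SL(3,\Z)$, which acts transitively on primitive vectors. Applying (\ref{class}) at each $U$ gives $f_2=E_2(M^{-1})\chi(U)$ for some function $\chi$. From (\ref{M}),
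\begin{equation}
M^{-1}[m]=y^{2/3}m_1^2+y^{-1/3}\,\frac{|(m_3-m_1C_3)-(m_2-m_1C_2)T|^2}{T_2}.
\end{equation}
The terms of $E_2(M^{-1})$ with $m_1=0$ add up to $y^{2/3}E_2(T)$. For each $m_1\neq0$, the average over $C$ unfolds to an integral over $\R^2$, equal to $\pi y^{-1/3}/m_1^2$. Therefore
\begin{equation}\label{dualavg}
\langle E_2(M^{-1})\rangle=y^{2/3}E_2(T)+\frac{\pi^3}{3}\,y^{-1/3}.
\end{equation}
The one loop coefficient in (\ref{data}) gives $\chi=4E_2(U)/\pi^3$, and we arrive at (\ref{main}).

\medskip
Conversely, (\ref{main}) satisfies (A) term by term. It satisfies (B) by (\ref{twoloop}) and (\ref{dualavg}), and (C) by the remark at the end of section 2. This completes the proof. The same two formulas give the full two loop coefficient $F_2=\frac43\big(E_2(T)+E_2(U)\big)$, in agreement with~\cite{Basu,GRV}, although we used only its ten dimensional limit.

The conclusion about the group is not restricted to this interaction. If the perturbative symmetries of the frames in $\cF$ are symmetries of the whole four graviton amplitude, then by (iii) the whole amplitude is invariant under $SL(3,\Z)$, including its unprotected terms.

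\subsection{The need for a condition at strong coupling}

The average of (\ref{main}) over $C$ satisfies (A) and (B) and has no instanton terms. So (C) cannot be omitted.

One might hope to replace (C) by the existence of a second frame, by positivity, or by the requirement that moduli space have finite volume. Even together these are not enough. In (\ref{weights}) let $c=\gcd(m_2,m_3)$, and take
\begin{equation}\label{example}
w=\begin{cases}1+\epsilon,&c\ \text{odd},\\
1-32\epsilon,&c\equiv2\ \text{mod}\ 4,\\
1,&c\equiv0\ \text{mod}\ 4,\end{cases}
\end{equation}
leaving $f_2$ as in (\ref{main}). The last case includes $v=\pm e_1$, so the tree level term is unchanged. For odd $c$ the numbers of invertible residues modulo $c$ and modulo $2c$ are equal, so $\epsilon$ cancels in $\Sigma$. This function thus solves the Ward identities and has exactly the same perturbative expansion as (\ref{main}). It is positive for $-1<\epsilon<1/32$. It is invariant under $SL(2,\Z)_U$, and under the subgroup of finite index in $SL(3,\Z)$ which maps $e_1$ to a multiple of itself modulo 4. Yet it differs from (\ref{main}) for $\epsilon\neq0$, because a function determines its weights.

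\section{The interaction in ten dimensions}

The decompactification limits of (\ref{main}) give the known coefficients in nine and ten dimensions~\cite{Basu,GRV}. One can also pose our question directly in ten dimensions. The proof has to change, because $SL(2,\R)$ has many non--arithmetic discrete subgroups with cusps. We shall see that the two loop amplitude excludes them.

The coefficient $\psi(\tau)$ of $D^4\cR^4$ satisfies~\cite{Sinha,WY}
\begin{equation}\label{lap10}
\Delta_\tau\psi=\frac{15}{4}\,\psi .
\end{equation}
For $q\in\R^2\setminus0$ let
\begin{equation}
\lambda_q(\tau)=\frac{|q_1+q_2\tau|^2}{\tau_2},\qquad t_q(u)=u+(q\wedge u)\,q ,
\end{equation}
where $q\wedge u=q_1u_2-q_2u_1$. For $q=e_1$ these are the string coupling $e^\phi$ and the unit shift of $C_0$. We now call $q$ a frame if $\psi$ is invariant under $t_q$, and $\lambda_q^{5/2}\psi\to2\zeta(5)$ uniformly as $\lambda_q\to0$. Parallel frames again agree up to sign.

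\begin{quote}
\emph{Suppose that $e_1$ is a frame, with two loop term $\frac83\zeta(4)\tau_2^{-3/2}$. Suppose that for some set of frames $\cF$ containing $e_1$, $\psi$ is bounded above on the region where $\lambda_q\geq1$ for all $q\in\cF$. Then, for a suitable origin of $C_0$, the group generated by the $t_q$ with $q\in\cF$ contains $SL(2,\Z)$, and $\psi=E_{5/2}(\tau)$.}
\end{quote}

We may enlarge $\cF$ so that it is invariant under $q\to-q$ and under the group generated by the $t_q$. This preserves the hypothesis and does not change the group. We shall use twice that a solution of (\ref{lap10}) which is bounded above is nowhere positive. This holds because its average over a circle of radius $r$ is its value at the centre times the Legendre function $P_{3/2}(\cosh r)$, which tends to infinity with $r$.

\medskip
{\bf (i)} \emph{The weakly coupled regions are disjoint.}

If $q$ and $q'$ are frames which are not parallel, then $t_q-1$ and $t_{q'}-1$ generate $\mathfrak{sl}(2,\R)$. As in section 3.1, the symmetry group of $\psi$ is then discrete, and (\ref{Shimizu}) gives
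\begin{equation}\label{wedge}
|q\wedge q'|\geq1 .
\end{equation}
Since $\lambda_q\lambda_{q'}\geq(q\wedge q')^2$, the horodiscs $\lambda_q<1$ and $\lambda_{q'}<1$ do not meet.

Write the frames in $\cF$ other than $\pm e_1$ as $\pm c\,(-x,1)$ with $c>0$. This set is invariant under $x\to x+1$, and (\ref{wedge}) says that $c\geq1$ and $|x-x'|\geq1/cc'$. So modulo $x\to x+1$ there are at most $R^2$ of them with $c\leq R$. Ordering the classes so that $c_1\leq c_2\leq\ldots$, we get
\begin{equation}\label{count}
c_j^2\geq j .
\end{equation}

\medskip
{\bf (ii)} \emph{The two loop coefficient is bounded by a sum over frames.}

By (\ref{count}) the series $S=\zeta(5)\sum_{q\in\cF}\lambda_q^{-5/2}$ converges to a positive solution of (\ref{lap10}). Let $\psi\leq K$ outside the horodiscs, with $K\geq0$. In the horodisc of $q$, consider $\psi-(1+\epsilon)2\zeta(5)\lambda_q^{-5/2}$ for $\epsilon>0$. It solves (\ref{lap10}), is invariant under $t_q$, tends to $-\infty$ as $\lambda_q\to0$, and is at most $K$ on the boundary. It has no positive interior maximum, so it is at most $K$ throughout. Letting $\epsilon\to0$, we find $\psi-S\leq K$ on the whole upper half plane, and hence $\psi\leq S$.

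Now average over $\tau_1$. The tree level terms cancel, and the two loop terms give
\begin{equation}\label{ineq10}
\sum_jc_j^{-5}\geq\frac{\zeta(4)}{\zeta(5)}>1 .
\end{equation}

\medskip
{\bf (iii)} \emph{The group contains $SL(2,\Z)$.}

The sum in (\ref{ineq10}) is not empty. If $c_1^2\geq2$, then (\ref{count}) would give
\begin{equation}\label{gap}
\sum_jc_j^{-5}\leq2\cdot2^{-5/2}+\int_2^\infty\frac{dx}{x^{5/2}}=\frac{5}{6\sqrt2}<1,
\end{equation}
in conflict with (\ref{ineq10}). So $1\leq c_1^2<2$. Choose $q\in\cF$ with $e_1\wedge q=c_1$. Then $\cF$ also contains
\begin{equation}
q'=t_q(e_1)=e_1-c_1q,\qquad q''=t_{q'}(q)=c_1e_1+(1-c_1^2)\,q ,
\end{equation}
and $|e_1\wedge q''|=c_1(c_1^2-1)$. For $1<c_1^2<2$ this lies strictly between $0$ and $c_1$, contradicting the minimality of $c_1$. Hence $c_1=1$. After shifting the origin of $C_0$ we have $q=e_2$, and $t_{e_1},t_{e_2}$ generate $SL(2,\Z)$.

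Finally, $\psi-E_{5/2}$ is invariant under $SL(2,\Z)$ and is $o(\tau_2^{5/2})$ at the cusp. So for each $\epsilon>0$ the two functions $\pm(\psi-E_{5/2})-\epsilon E_{5/2}$ are bounded above, and hence nowhere positive. This gives $\psi=E_{5/2}(\tau)$, the coefficient found in~\cite{GKV}.

\medskip
The numerical value of the two loop amplitude is essential here. Take the Hecke group generated by $\tau\to\tau+1$ and $\tau\to-1/(c^2\tau)$, where $c=2\cos(\pi/n)$ and $n\geq4$. Its Eisenstein series of order $5/2$, normalized at tree level, satisfies every other hypothesis. By (\ref{gap}) its two loop coefficient is less than three fifths of the string theory value. The computation of~\cite{DGP} is usually read as a test of S--duality. Under our hypotheses it implies S--duality.

Two questions remain open. The first is whether the strong coupling condition can be derived from general properties of the S--matrix. In this paper it is an assumption, as is the exactness of the perturbative symmetries. The second is the extension below eight dimensions. There the theorem of~\cite{BM} should supply the arithmetic group. However, the relevant Eisenstein series are defined by analytic continuation, so the positivity used in the sum rule (\ref{sumrule}) would need a substitute.

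\appendix

\section{The Fourier modes of the Ward identities}

We first check that $M[q]^{-s}$ solves (\ref{W}). Put $Z=Vq$ and $Q_{ab}=Z_aZ_b/|Z|^2-\frac13\delta_{ab}$. Then
\begin{gather}
\cD_{ab}|Z|^2=|Z|^2Q_{ab},\qquad Q_{ac}Q_{cb}=\tfrac13Q_{ab}+\tfrac29\delta_{ab},\nonumber\\
\cD_{ac}\big(|Z|^2Q_{cb}\big)=|Z|^2\big(\tfrac7{12}Q_{ab}+\tfrac59\delta_{ab}\big),
\end{gather}
and (\ref{W}) for $|Z|^{-2s}$ follows from the chain rule.

Now let $s\neq0$. Extend $F$ to all positive matrices as a homogeneous function of degree $-s$, and let $\p_{ab}=\frac12(1+\delta_{ab})\,\p/\p M_{ab}$. We claim that $W_s$ is equivalent to
\begin{equation}\label{minors}
(\p_{ab}\p_{cd}-\p_{ad}\p_{cb})F=0 .
\end{equation}
Both systems are invariant, so it is enough to compare them at $M=\mathbf 1$. There homogeneity removes the derivatives along the trace. Let $\xi$ be the traceless part of the matrix $\p_{ab}$. The second order part of (\ref{W}) is $\xi^2$. That of (\ref{minors}) is the adjugate $\xi^2-\frac12({\rm tr}\,\xi^2)\mathbf 1$, which is an invertible linear function of $\xi^2$. After this linear recombination, the two systems differ by operators of order at most one, which annihilate every $M[q]^{-s}$. For unit vectors $q$, the value and gradient of $M[q]^{-s}$ at $\mathbf 1$ are $\big(1,-s(qq^T-\frac13\mathbf 1)\big)$. These span all possible values and gradients, so the difference vanishes.

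Let $i,j,l\in\{2,3\}$, and write
\begin{equation}
M[m]=a\,(m_1+C_im_i)^2+N_{ij}m_im_j,\qquad d_{ij}=\tfrac12(1+\delta_{ij})\frac{\p}{\p N_{ij}} .
\end{equation}
On $\det M=1$ we have $a=y^{-2/3}$ and $\det N=y^{2/3}$. In the variables $(a,C,N)$,
\begin{equation}
\p_{ij}=d_{ij},\qquad
\p_{1i}=\frac1{2a}\p_{C_i}-C_jd_{ij},\qquad
\p_{11}=\p_a-\frac{C_i}{a}\p_{C_i}+C_iC_jd_{ij}.
\end{equation}
The system is invariant under shifts of $C$, so we may evaluate its coefficients at $C=0$. Then (\ref{minors}) becomes
\begin{align}
(d_{22}d_{33}-d_{23}^2)F&=0,\label{I}\\
(\p_{C_2}d_{3l}-\p_{C_3}d_{2l})F&=0,\label{II}\\
\p_{C_i}\p_{C_j}F&=(4a^2\p_a+2a)\,d_{ij}F.\label{III}
\end{align}
Suppose $F$ is invariant under a subgroup of finite index in $P$. Then it is periodic in $C$, and we expand $F=\sum_p\hat F_p(a,N)e^{2\pi ip\cdot C}$.

For $p=0$, (\ref{III}) says that $\p_a(a^{1/2}\hat F_0)$ is independent of $N$. By homogeneity it is a multiple of $a^{-s-1/2}$. For $s\neq\frac12$ this gives
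\begin{equation}
\hat F_0=\alpha\,a^{-s}+a^{-1/2}(\det N)^{1/4-s/2}\varphi(T).
\end{equation}
The operator in (\ref{I}) is proportional to the wave operator $\p_r^2+2r^{-1}\p_r-r^{-2}\Delta_T$, with $r=\sqrt{\det N}$. This gives the equation for $\varphi$ in (\ref{phi}), and the first two terms of (\ref{Fourier}).

For $p\neq0$, (\ref{II}) says that $d_{ij}\hat F_p$ is proportional to $p_ip_j$. The level sets of $N[p]$ are convex, so $\hat F_p$ depends on $N$ only through $N[p]$. By homogeneity $\hat F_p=a^{-s}G(z)$, where $z=2\pi\sqrt{N[p]/a}=z_p$. Equation (\ref{III}) then reads $G''+2sz^{-1}G'=G$, so that
\begin{equation}
\hat F_p=a^{-s}z_p^{1/2-s}\big(c_pK_{s-1/2}(z_p)+c_p'I_{s-1/2}(z_p)\big).
\end{equation}

We remove the second solution by Koecher's argument. The function $F$ is invariant under a subgroup of finite index in $SL(2,\Z)_T$, so $c_p$ and $c_p'$ are constant along the orbit of $p$ under this subgroup. The orbit is infinite, and at fixed $(a,N)$ we have $z_p\to\infty$ along it. If $c_p'\neq0$, the Fourier coefficients of the continuous periodic function $F(a,\cdot,N)$ would be unbounded, which is impossible. Hence $c_p'=0$, and (\ref{Fourier}) follows.

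\section{Two results on discrete groups}

Shimizu's lemma~\cite{Shimizu} states that if $b$ and $c$ are nonzero real numbers, and
\begin{equation*}
\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\c&1\end{pmatrix}
\end{equation*}
generate a discrete subgroup of $SL(2,\R)$, then
\begin{equation}\label{Shimizu}
|bc|\geq1 .
\end{equation}

The theorem of Tits~\cite{Tits} (see also~\cite{Nica}) implies that for every nonzero integer $n$, the six elementary matrices $\mathbf 1+n\,e_ie_j^T$ with $i\neq j$ generate a subgroup of finite index in $SL(3,\Z)$.

\end{document}
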